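\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pa}{\pi_{\mathrm{aff}}}
\newcommand{\pp}{\pi_{\mathrm{proj}}}
\newcommand{\mo}{m_{\mathrm{ord}}}
\newcommand{\BS}{\mathrm{BS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prs}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem*{condition}{Condition}

\begin{document}

\title[On the least degree of a Hurwitz curve]{On the least degree of a Hurwitz curve with a given group: links and pencils of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

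\begin{abstract}
The product of any link group with $\Z$ is the fundamental group of the complement of an affine Hurwitz curve. We determine the least degree of such a curve when the link is the closure of a nontrivial pure braid on $r$ strings with vanishing linking numbers. It is $3r+1$, and it is $3r+3$ if only ordinary multiple points are allowed. This settles a question of Suciu on the generalized Borromean rings: the least degree, previously known to lie between $5$ and $16$, is $10$. We also realize the non-Hopfian group $\BS(2,3)\times\Z$ in degree $9$, improving the known degree $12$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A plane algebraic curve can be studied through its position with respect to a pencil of lines. The resulting braid monodromy is a factorization of the full twist, and it determines the fundamental group of the complement. Moishezon \cite{Mo} found that many such factorizations do not come from algebraic curves. They come from \emph{Hurwitz curves}, which meet the lines of the pencil as algebraic curves do, but need to be complex analytic only near finitely many points. Curves of this kind, with negative nodes allowed, are also the branch curves of symplectic $4$--manifolds \cite{AK}.

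The fundamental groups of complements of affine Hurwitz curves were characterized by Kulikov \cite{Ku}. Kulikova \cite{Kva} deduced that $G\times\Z$ is such a group whenever $G$ has a finite Wirtinger presentation. This applies to all link groups, and also to the Baumslag--Solitar groups
$$\BS(k,k+1)=\langle a,t\mid t^{-1}a^kt=a^{k+1}\rangle,$$
of which $\BS(2,3)$ is the standard example of a non-Hopfian group. The degrees given by Kulikov's algorithm are very large, and so one would like to know the least degree in which a given group occurs.

This problem was taken up by Suciu \cite{Su}. By twisting pencils of quartics, he realized $\BS(2,3)\times\Z$ in degree $12$, and $\pi_1(S^3-L)\times\Z$ in degree $4r+4$ when $L$ is a closed braid on $r$ strings. For a non-split link with $r\geq2$ components and vanishing linking numbers he obtained the lower bound $r+2$. His main examples are the generalized Borromean rings $L_n$, which are closures of nontrivial pure braids on three strings and have vanishing linking numbers. For these links the least degree thus lies between $5$ and $16$, and \cite[Question 11.2]{Su} asks for it.

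Our main result answers this question for any number of strings. If $L$ is the closure of a nontrivial pure braid on $r$ strings with vanishing linking numbers, then the least degree is exactly $3r+1$. Among curves having only ordinary multiple points, such as those of Kulikov and Suciu, it is exactly $3r+3$. For $L_n$ these numbers are $10$ and $12$.

A second result concerns \cite[Question 11.1]{Su}, where it is asked whether the least degree for $\BS(2,3)\times\Z$ is smaller than $12$. We show that it is: every group $\BS(k,k+1)\times\Z$ occurs in degree $9$. For these groups we do not prove a matching lower bound.

The paper is organized in two parts. In Section \ref{sec2} we fix the notations, list the conditions imposed on the group, state the main theorem (Subsection \ref{subMain}) and prove the lower bounds (Subsection \ref{subProof}). In Section \ref{sec3} we construct the curves attaining these bounds, and then treat the Baumslag--Solitar groups.

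\section{Hurwitz curves and link groups}\label{sec2}

In this section we bound the degree from below. The group will force the curve to behave, in homology, like a union of fibres of a pencil. We then show that this cannot be a pencil of lines or of conics.

\subsection{Notations for Hurwitz curves}

We use the definition of \cite{KK}. Fix a point $O\in\CP^2$.

\begin{defi}
A \emph{Hurwitz curve} of degree $d$ is the image $H\subset\CP^2-\{O\}$ of a closed oriented surface under a smooth map, such that for some finite set $Z\subset H$ the following hold.
\begin{enumerate}
\item[(i)] Over $H-Z$ the map is an embedding, and $H-Z$ meets the lines through $O$ transversally and positively.
\item[(ii)] Near each point of $Z$, $H$ is a complex analytic curve with its complex orientation.
\item[(iii)] The projection from $O$ is a finite map of degree $d$ on $H$.
\end{enumerate}
The \emph{components} of $H$ are the images of the connected components of the surface. A singular point is \emph{ordinary} if it consists of smooth branches with distinct tangents.
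\end{defi}

\begin{notation}
Let $\ell_\infty$ be a generic line through $O$. Denote
$$\pa(H)=\pi_1\big(\CP^2-(H\cup\ell_\infty)\big),\qquad \pp(H)=\pi_1(\CP^2-H).$$
For a group $G$, let $m(G)$ be the least degree of a Hurwitz curve with $\pa(H)\simeq G\times\Z$. Let $\mo(G)$ be the least degree of such a curve all of whose singular points are ordinary.
\end{notation}

We need two standard facts. The first follows from the Zariski--van Kampen theorem; see \cite[\S6]{Ku} and \cite[Proposition 1.1]{Su}.

\begin{prs}\label{prsBasic}
Let $H$ have components $C_i$ of degrees $d_i$. The group $H_1(\pa(H))$ is free abelian on the meridians $\mu_i$ of the components. A suitably oriented loop $\delta$ around $\ell_\infty$ is central in $\pa(H)$, its homology class is $\sum d_i\mu_i$, and $\pp(H)=\pa(H)/\langle\delta\rangle$.
\end{prs}

The second is the genus formula. Let a component have degree $d$, let its normalization have genus $g$, and let $m_j$ be its multiplicities at its singular points, infinitely near ones included. Then
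\begin{equation}\label{eqGenus}
2g+\sum_j m_j(m_j-1)=(d-1)(d-2).
\end{equation}

\begin{remark}
The classical proof of (\ref{eqGenus}) applies to Hurwitz curves. At a critical point $p$ of the projection of the component, let $\mu_p$ be the Milnor number, $\nu_p$ the local degree and $b_p$ the number of branches. The local braid has exponent sum $\mu_p+\nu_p-1$, and these numbers add up to $d(d-1)$. Now use the Riemann--Hurwitz formula $2g-2=-2d+\sum(\nu_p-b_p)$ and Milnor's formula $\sum(\mu_p+b_p-1)=\sum m_j(m_j-1)$.
\end{remark}

\subsection{Conditions on the group}

The lower central series of a group $G$ is denoted by $G=G_1\supset G_2\supset\cdots$.

\begin{defi}
A finitely presented group $G$ is called \emph{admissible of rank $r$} if it satisfies the following two conditions.
\end{defi}

\begin{condition}\textbf{(1)}
$H_1(G)\simeq\Z^r$ with $r\geq2$, and $H_2(G)$ has rank at most $r-1$.
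\end{condition}

\begin{condition}\textbf{(2)}
There are a free group $F$ of rank $r$, a homomorphism $F\to G$ and an integer $k\geq3$ such that $F/F_k\to G/G_k$ is an isomorphism and $F/F_{k+1}\to G/G_{k+1}$ is not.
\end{condition}

\begin{example}\label{exPure}
The group $G$ of a link $L$ with $r\geq2$ components satisfies Condition \textbf{(1)}, as $H_2(G)$ is a quotient of $H_2(S^3-L)\simeq\Z^{r-1}$. If $L$ is the closure of a braid $\beta$ on $r$ strings, then by \cite{Ar}
\begin{equation}\label{eqArtin}
\pi_1(S^3-L)\simeq\langle x_1,\dots,x_r\mid\beta(x_i)=x_i,\ 1\leq i\leq r\rangle.
\end{equation}
So, for $F$ free on the $x_i$, the map $F/F_q\to G/G_q$ is an isomorphism exactly when $\beta$ acts trivially on $F/F_q$. If $\beta$ is pure and its linking numbers vanish, this holds for $q=3$. If $\beta\neq1$, it fails for some $q$, because the braid group acts faithfully on $F$ and $\bigcap F_q=1$. Hence the closure of a nontrivial pure braid with vanishing linking numbers has an admissible group. By \cite{Mi}, the same is true of every link with vanishing linking numbers and a nonzero Milnor invariant.
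\end{example}

\begin{notation}
For an admissible group $G$, denote $N=G/G_k=F/F_k$. This is a torsion-free nilpotent group.
\end{notation}

Recall that $\bigoplus F_j/F_{j+1}$ is the free Lie ring, that it is torsion-free, and that two homogeneous elements of it commute only if they are linearly dependent \cite[Chapter 5]{MKS}.

\begin{lemma}\label{lemGroup}
Let $G$ be admissible.
\begin{enumerate}
\item[(a)] The map $H_2(G;\Q)\to H_2(N;\Q)$ is not zero.
\item[(b)] Two commuting elements of $N$ are linearly dependent in $H_1(N;\Q)$.
\item[(c)] If the centralizer of $g\in G$ spans $H_1(G;\Q)$, then $g\in G_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $F_k/F_{k+1}\to G_k/G_{k+1}$. It is free abelian, and it is nonzero by Condition \textbf{(2)}. Stallings' exact sequence \cite{St} gives $H_2(N)=F_k/F_{k+1}$ and the exactness of
$$H_2(G)\longrightarrow H_2(N)\longrightarrow G_k/G_{k+1}\longrightarrow0.$$
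Thus $R$ is the image of $H_2(G)$. This proves (a), and shows that $R$ has rank at most $r-1$.

Since $k\geq3$, the group $N$ maps onto $F/F_3$, and (b) follows.

For (c), assume that $g\in G_j-G_{j+1}$ with $j<k$, and let $\bar g\neq0$ be its class in $F_j/F_{j+1}$. Consider the linear map
$$H_1(F;\Q)\longrightarrow(F_{j+1}/F_{j+2})\otimes\Q,\qquad u\longmapsto[\bar g,u].$$
It is nonzero, and it is injective when $j\geq2$. By hypothesis its image vanishes in $(G_{j+1}/G_{j+2})\otimes\Q$. For $j\leq k-2$ this is impossible, since then $G_{j+1}/G_{j+2}=F_{j+1}/F_{j+2}$. For $j=k-1\geq2$ it gives an $r$--dimensional subspace of $R\otimes\Q$, which is also impossible.
\end{proof}

\subsection{The least degree}\label{subMain}

Two examples show why Condition \textbf{(2)} is imposed.

\begin{example}
For $r+1$ concurrent lines, $\pa$ is the product of $\Z$ with the group of the trivial link with $r$ components. Here $F/F_q\to G/G_q$ is an isomorphism for every $q$. For three generic lines, $\pa=\Z^3$ is the product of $\Z$ with the group of the Hopf link, and this map fails to be an isomorphism already for $q=3$. In both examples the degree is only $r+1$.
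\end{example}

Between these two extremes the degree is about three times as large.

\begin{thm}\label{thmLower}
Let $G$ be admissible of rank $r$, and let $H$ be a Hurwitz curve with $\pa(H)\simeq G\times\Z$. Then $H$ has $r+1$ components, and at most one of them has degree less than $3$. If all the singular points of $H$ are ordinary, then every component has degree at least $3$.
\end{thm}

Together with the constructions of Section \ref{sec3}, this gives our main theorem.

\begin{thm}\label{thmMain}
Let $L$ be the closure of a nontrivial pure braid on $r$ strings with vanishing linking numbers, and let $G=\pi_1(S^3-L)$. Then
$$m(G)=3r+1,\qquad\mo(G)=3r+3.$$
In particular, $m(G)=10$ and $\mo(G)=12$ for the Borromean rings and for all the links $L_n$ of \cite{Su}.
\end{thm}

\subsection{Proof of the main theorem}\label{subProof}

The upper bounds in Theorem \ref{thmMain} are Theorems \ref{thmLine} and \ref{thmOrd} below. The lower bounds follow from Example \ref{exPure} and Theorem \ref{thmLower}, which we now prove.

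Identify $\pa(H)$ with $G\times\Z$. By Proposition \ref{prsBasic}, $H$ has $r+1$ components $C_0,\dots,C_r$, of degrees $d_0,\dots,d_r$. Denote $U=\CP^2-H$. The $G$--coordinate of $\delta$ is central in $G$, so it lies in $G_k$ by Lemma \ref{lemGroup}(c). Therefore the projection $G\times\Z\to N$ descends to an epimorphism
$$\psi:\pi_1(U)\longrightarrow N.$$
Both groups have first Betti number $r$, so $\psi$ identifies $V=H_1(U;\Q)$ with $H_1(N;\Q)=H_1(G;\Q)$. Moreover, the map $G\to N$ factors through $\psi$, and $H_2(U)$ maps onto $H_2(\pi_1(U))$. By Lemma \ref{lemGroup}(a),
\begin{equation}\label{eqNonzero}
\psi_*:H_2(U;\Q)\longrightarrow H_2(N;\Q)\quad\text{is not zero.}
\end{equation}

\subsubsection{The fibres}

Since $H$ is analytic near its singular points, we can blow these up until the total transform $D=\bigcup D_a$ of $H$ has smooth components and normal crossings. Let $X$ be the blown-up plane, so that $U=X-D$. All the crossings of $D$ are positive. The strict transform of $C_i$ is again denoted by $C_i$. The other components of $D$ are exceptional spheres, and their intersection matrix is negative definite. The components of $D$ span $H_2(X;\Q)$.

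\begin{notation}
Let $h,e_1,e_2,\dots$ be the usual orthogonal basis of $H_2(X;\Z)$, with $h^2=1$ and $e_j^2=-1$. Let $v_a\in V$ be the class of a meridian of $D_a$. For the components $C_i$ we keep the notation $\mu_i$.
\end{notation}

Up to a scalar, the only linear relation among the $\mu_i$ is $\sum d_i\mu_i=0$. As $r\geq2$, any two of them are independent. A closed surface $S\subset X$ transversal to $D$ gives, after being punctured, a null-homology of $\sum(S\cdot D_a)v_a$ in $U$. Since the intersection form is nondegenerate,
\begin{equation}\label{eqRel}
\sum_a[D_a]\otimes v_a=0\quad\text{in }H_2(X;\Q)\otimes V.
\end{equation}

The next lemma refines Suciu's theorem that, for link groups, the components meet only at points common to all of them \cite{Su}. The passage from vanishing cup products to the fibres of a pencil by means of the intersection form is modelled on \cite{LY}.

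\begin{lemma}\label{lemFibres}
The union of the $D_a$ with $v_a\neq0$ has $r+1$ connected components $W_0,\dots,W_r$, with $C_i\subset W_i$. There are a class $\Phi\in H_2(X;\Q)$ and positive rational numbers $c_a$ such that $v_a=c_a\mu_i$ for $D_a\subset W_i$, and
$$\sum_{D_a\subset W_i}c_a[D_a]=d_i\Phi\qquad(0\leq i\leq r).$$
Moreover $\Phi\cdot h=1$, $\Phi^2=0$, and $\Phi\cdot D_a=0$ whenever $D_a\subset W_i$.
\end{lemma}

\begin{proof}
Let $W$ be a connected component of this union. The two meridians at a crossing commute. So by Lemma \ref{lemGroup}(b) we can write $v_a=c_av_W$ for all $D_a\subset W$, with $v_W\neq0$ and $c_a\neq0$. Denote $Z_W=\sum_{D_a\subset W}c_aD_a$. Intersecting (\ref{eqRel}) with a component $D_b$ of $W$, we get $Z_W\cdot D_b=0$. Hence the intersection matrix of $W$ is singular, and $W$ must contain some $C_i$. It contains only one, since the $\mu_i$ are pairwise independent. We write $W=W_i$, choose $v_W=\mu_i$, and write $Z_i$ for $Z_W$.

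Now (\ref{eqRel}) reads $\sum[Z_i]\otimes\mu_i=0$. It follows that $[Z_i]=d_i\Phi$, with $\Phi$ independent of $i$. The coefficient of $C_i$ in $Z_i$ is $1$, so $\Phi\cdot h=1$. The equalities $Z_i\cdot D_b=0$ give the other two assertions about $\Phi$.

Finally, write $Z_i=Z^+-Z^-$, where $Z^+$ and $Z^-$ are effective and have no common component. From $Z_i\cdot Z^-=0$ we get $(Z^-)^2=Z^+\cdot Z^-\geq0$. But $Z^-$ is supported on exceptional spheres, so $Z^-=0$.
\end{proof}

\begin{defi}
A component $D_a$ is \emph{horizontal} if $\Phi\cdot D_a\neq0$, and \emph{vertical} otherwise.
\end{defi}

Horizontal components are exceptional, and each of them meets every $W_i$. Since the $c_a$ are positive, a vertical component which is not contained in $W_i$ is disjoint from $W_i$. So the connected components of the union of the vertical curves are $W_0,\dots,W_r$ and, possibly, some trees of exceptional spheres.

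\begin{lemma}\label{lemHor}
The meridian of a horizontal component lies in the kernel of $\psi$.
\end{lemma}

\begin{proof}
Let $D_a$ be horizontal. Remove small discs around its crossings, and take a small normal circle bundle over the rest. This bundle lies near a singular point of $H$, and hence in $U-\ell_\infty$. The meridian of $D_a$ is central in its fundamental group. This group also contains a meridian of each component meeting $D_a$. Since $D_a$ meets every $W_i$, these meridians span $V$. Project to $G$ and apply Lemma \ref{lemGroup}(c).
\end{proof}

\subsubsection{Pencils of lines and conics}

\begin{prs}\label{prsConics}
The class $2\Phi$ is not integral.
\end{prs}

\begin{proof}
Assume that $2\Phi=2h-\sum n_je_j$ with $n_j\in\Z$. We first show that all the components of $H$ have degree at most $2$. Since $\Phi^2=0$, we have $\sum n_j^2=4$. Fix $i$ and write $[C_i]=dh-\sum m_je_j$, where $d=d_i$ and $m_j\geq0$. The equality $\Phi\cdot C_i=0$ means that $\sum n_jm_j=2d$. There are two cases.
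\begin{enumerate}
\item[(I)] Only one $n_j$ is nonzero. Then $m_j=d$, and (\ref{eqGenus}) gives $d=1$.
\item[(II)] Four of the $n_j$ are equal to $\pm1$. The sum $s$ of the four corresponding $m_j$ is at least $2d$. By (\ref{eqGenus}) and the Cauchy--Schwarz inequality,
$$(d-1)(d-2)\geq\frac{s^2}{4}-s\geq d^2-2d,$$
and thus $d\leq2$.
\end{enumerate}
By (\ref{eqGenus}) again, each component of $H$ is a smoothly embedded sphere. So all the $D_a$ are spheres. Over a singular point of $H$ the exceptional locus is a tree, which meets a given $C_i$ at most once. Therefore each $W_i$ is a tree of spheres.

At a crossing $p$ of $D$ choose coordinates in which $D=\{zw=0\}$, and denote by $T_p\subset U$ the torus $|z|=|w|=\varepsilon$. We claim that these tori span $H_2(U;\Q)$. Consider the exact sequence
$$H_3(X,U;\Q)\longrightarrow H_2(U;\Q)\longrightarrow H_2(X;\Q).$$
The second map is zero, since its image is orthogonal to all the $D_a$. By duality, the first group is $H^1(D;\Q)$. As the $D_a$ are spheres, this is the first cohomology of the dual graph of $D$, which is spanned by the cocycles supported on single edges. The cocycle of the edge $p$ corresponds to the solid torus $\{|z|=\varepsilon,\ |w|\leq\varepsilon\}$, whose boundary is $T_p$. This proves the claim.

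We now show that $\psi(\pi_1(T_p))$ is cyclic for every $p$. If one of the two components through $p$ is horizontal, this follows from Lemma \ref{lemHor}. Otherwise both lie in a connected component $W$ of the union of the vertical curves. Let $U'$ be the complement in $X$ of all the vertical curves. By Lemma \ref{lemHor}, $\psi$ factors through $\pi_1(U')$. In $U'$ the torus $T_p$ can be pushed into the boundary $Y$ of a regular neighborhood of $W$.

Since $W$ is a tree of spheres, $H_1(Y)$ is the cokernel of the intersection matrix of $W$. At most one component of $W$ is not exceptional, so $b_1(Y)\leq1$. The image of $\pi_1(Y)$ in $N$ is thus a finitely generated torsion-free nilpotent group whose first Betti number is at most $1$. Such a group is cyclic.

It follows that every $T_p$ maps to zero in $H_2(N;\Q)$. This contradicts (\ref{eqNonzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLower}]
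Assume that two of the degrees, say $d_0$ and $d_1$, are at most $2$. Since $H_1(U;\Z)=\Z^{r+1}/(d_0,\dots,d_r)$, there is a homomorphism $\alpha:H_1(U;\Z)\to\Z$ with
$$\alpha(\mu_0)=\frac{2}{d_0},\qquad\alpha(\mu_1)=-\frac{2}{d_1},\qquad\alpha(\mu_i)=0\quad(i\geq2).$$
For $D_a\subset W_0$ the number $2c_a/d_0=\alpha(v_a)$ is then an integer. By Lemma \ref{lemFibres}, $2\Phi$ is integral, contradicting Proposition \ref{prsConics}.

Assume now that all the singular points are ordinary and that $d_0\leq2$. Take for $X$ the blow-up of each singular point once. By (\ref{eqGenus}) the component $C_0$ is smooth in $\CP^2$. So an exceptional sphere meeting $C_0$ also meets some $C_i$ with $i\neq0$, and cannot lie in $W_0$. Hence $W_0=C_0$ and $2\Phi=(2/d_0)[C_0]$ is integral, which is the same contradiction.
\end{proof}

\begin{remark}
It follows that, for an admissible group, a curve of degree $3r+1$ must consist of $r$ cubics and one line.
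\end{remark}

\section{Twisted pencils of cubics}\label{sec3}

In this section we construct the curves. The notation for braids is recalled in Subsection \ref{subBMF}. Link groups are realized in degree $3r+1$ in Subsection \ref{subLine}, and with ordinary singular points in Subsection \ref{subOrd}. The factorization found there is applied to the Baumslag--Solitar groups in Subsection \ref{subBS}.

\subsection{Background on braid monodromy factorizations}\label{subBMF}

The braid group $B_d$ acts faithfully, on the left, on the free group $\FF_d=\langle X_1,\dots,X_d\rangle$ by
$$\sigma_i(X_i)=X_iX_{i+1}X_i^{-1},\qquad\sigma_i(X_{i+1})=X_i,\qquad\sigma_i(X_j)=X_j\quad(j\neq i,i+1).$$
Denote $\rho_d=\sigma_1\cdots\sigma_{d-1}$. With indices taken modulo $d$, we have $\rho_d(X_i)=X_1X_{i+1}X_1^{-1}$, and by induction
\begin{equation}\label{eqRho}
\rho_d^{\,j}(X_i)=(X_1\cdots X_j)\,X_{i+j}\,(X_1\cdots X_j)^{-1}\qquad(0\leq j\leq d).
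\end{equation}
In particular the full twist $\Delta_d^2=\rho_d^{\,d}$ acts as the conjugation by $X_1\cdots X_d$. A \emph{half-twist} is a conjugate of $\sigma_1$.

\begin{thm}[\cite{Mo}, \cite{KK}, \cite{Ku}]\label{thmVK}
Let $\Delta_d^2=u_1\cdots u_p$, where each $u_l$ is a half-twist or a conjugate in $B_d$ of $\Delta_n^2$, $2\leq n\leq d$. This factorization is the braid monodromy of a Hurwitz curve $H$ of degree $d$. The singular points of $H$ are ordinary $n$--fold points, one for each factor of the second kind, and
$$\pa(H)\simeq\langle X_1,\dots,X_d\mid u_l(X_j)=X_j\ \text{ for all } l,j\rangle.$$
\end{thm}

The relations of a half-twist $g\sigma_ig^{-1}$ are equivalent to the single relation $g(X_i)=g(X_{i+1})$. If some factors are conjugated by a braid $\gamma$, then the normal subgroup $K$ generated by their relations is replaced by $\gamma(K)$.

\subsection{Link groups in degree $3r+1$}\label{subLine}

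The idea of braiding parallel fibres of a fibration along an annulus is due to Fintushel and Stern \cite{FS}; see also \cite{Sm} and \cite{ADK}. We apply it to a pencil of cubics which contains a triple line.

\begin{construction}\label{consLine}
Let $M$ be a line, and let $x,y$ be affine coordinates on $\CP^2-M$. Consider
$$f(x,y)=y^2-x^3+3x,\qquad E_t=f^{-1}(t).$$
The function $f$ has two nondegenerate critical points, with values $\pm2$. The closure of every $E_t$ meets $M$ only at $q=(0:1:0)$ and is smooth there. For $t\neq\pm2$, $E_t$ is a once-punctured torus. Choose the center $O$ outside $M\cup E_0$.

Let $\Omega=\{|t|\leq1\}$, and fix a smooth trivialization $\Theta:E_0\times\Omega\to f^{-1}(\Omega)$ of $f$ with $\Theta(z,0)=z$. Choose a non-separating closed annulus $A\simeq S^1\times[0,1]$ in $E_0$, avoiding the finitely many points where the tangent line of $E_0$ passes through $O$. Let $s:A\to[0,1]$ be the projection.

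Represent a braid $\beta\in B_r$ by smooth functions $\lambda_1,\dots,\lambda_r:[0,1]\to\Omega$. They are pairwise distinct at every point and constant near the ends, and the set of their values at either end is the same set $\Lambda$. For $0<\varepsilon<1$ denote
$$S=\Theta\Big(\big((E_0-A)\times\varepsilon\Lambda\big)\ \cup\ \big\{\big(z,\varepsilon\lambda_i(s(z))\big):z\in A,\ 1\leq i\leq r\big\}\Big),$$
and let $H_\beta=S\cup M$.
\end{construction}

\begin{thm}\label{thmLine}
Let $L$ be the closure of any braid $\beta\in B_r$. For small $\varepsilon$, $H_\beta$ is a Hurwitz curve of degree $3r+1$ whose only singular point is $q$, and
$$\pp(H_\beta)\simeq\pi_1(S^3-L),\qquad\pa(H_\beta)\simeq\pi_1(S^3-L)\times\Z.$$
\end{thm}

\begin{proof}
The set $H_\beta$ is obtained from the algebraic curve $M\cup\bigcup_{\lambda\in\Lambda}E_{\varepsilon\lambda}$, of degree $3r+1$, by replacing $r$ annuli. The new annuli are the images of the maps $z\mapsto\Theta(z,\varepsilon\lambda_i(s(z)))$. As $\varepsilon\to0$, these maps converge in the $C^1$ topology to the inclusion of $A$. So for small $\varepsilon$ the new annuli meet the lines through $O$ transversally and positively, and $O\notin H_\beta$. The replacement takes place in the contractible set $\CP^2-M$, so it does not change the homology class. Thus $H_\beta$ is a Hurwitz curve of degree $3r+1$, and it is singular only at $q$.

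The space $f^{-1}(\Omega)-S$ is a fibre bundle over $E_0$. Its fibre is a disc with $r$ punctures, and $E_1$ is a section. Therefore
$$\pi_1\big(f^{-1}(\Omega)-S\big)\simeq\FF_r\rtimes\pi_1(E_1),$$
where a loop acts by $\beta^j$ if its intersection number with the core of $A$ is $j$. Since $A$ is non-separating, the value $j=1$ occurs.

The map $f$ is a Lefschetz fibration by tori with a section removed. So, up to homotopy, $\CP^2-H_\beta$ is obtained from $f^{-1}(\Omega)-S$ by attaching two discs along vanishing cycles in $E_1$. Attaching the same discs to $f^{-1}(\Omega)\simeq E_1$ gives the simply connected space $\CP^2-M$. Hence the vanishing cycles normally generate $\pi_1(E_1)$. It follows that $\pp(H_\beta)$ is the quotient of the semidirect product by the normal closure of $\pi_1(E_1)$. This is the group (\ref{eqArtin}).

Finally, the coefficient of the meridian of $M$ defines a homomorphism $\pa(H_\beta)\to\Z$. By Proposition \ref{prsBasic} it takes the value $1$ on the central element $\delta$. So $\pa(H_\beta)\simeq\pp(H_\beta)\times\Z$.
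\end{proof}

\begin{example}
Take $r=2$ and $\beta=\sigma_1^{p}$ with $p\geq3$ odd. Then $H_\beta$ consists of a line and a sextic of genus $1$, and $\pp(H_\beta)$ is the group of the $(2,p)$ torus knot. The topological type of the singular point does not depend on $p$. Thus Moishezon's phenomenon \cite{Mo}, of infinitely many non-isotopic Hurwitz curves with the same degree and singularities, appears already in degree $7$.
\end{example}

\subsection{Curves with ordinary singular points}\label{subOrd}

Suciu twists the braid monodromy of a pencil of conics inside that of a pencil of quartics \cite{Su}. We use the same twist, and observe that there is room for it in a pencil of cubics. Geometrically, $n$ cubics of a pencil degenerate to $n$ cubics with a common node, and the resulting $2n$--fold point regenerates into $n$ conics. Only the corresponding identities between braids are needed.

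\begin{notation}
Fix $n\geq2$, and divide $3n$ strings into three consecutive blocks of $n$ strings. Let $a_i\in\FF_{3n}$ be the ordered product of the generators of the $i$th block, and let $\tau_i$ be the full twist on this block. For $i=1,2$, let $\Sigma_i$ be the positive crossing of the blocks $i$ and $i+1$, each block consisting of parallel strings. It acts by
$$X_{(i-1)n+j}\longmapsto a_iX_{in+j}a_i^{-1},\qquad X_{in+j}\longmapsto X_{(i-1)n+j}\qquad(1\leq j\leq n),$$
and fixes the remaining generators.
\end{notation}

\begin{lemma}\label{lemBraids}
We have $\Sigma_i=P_i\tau_i$, where $P_i$ is a product of $n$ half-twists whose relations are equivalent to $X_{(i-1)n+j}=X_{in+j}$, $1\leq j\leq n$. Moreover,
$$\Delta_{2n}^2=\Sigma_1^2\,\tau_1\tau_2,\qquad\Delta_{3n}^2=\Delta_{2n}^2\cdot\Sigma_2\Sigma_1^2\Sigma_2\,\tau_3.$$
\end{lemma}

\begin{proof}
For the first assertion we may assume that $i=1$. Denote
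$$\theta=\rho_n\cdot\sigma_{n+1}\cdots\sigma_{2n-1},\qquad b_j=\theta^j\rho_n\,\sigma_n\,\rho_n^{-1}\theta^{-j}.$$
Then $\rho_{2n}=b_0\theta$ and $\theta^n=\tau_1\tau_2$, so $\rho_{2n}^{\,n}=b_0b_1\cdots b_{n-1}\tau_1\tau_2$. On the other hand, (\ref{eqRho}) shows that $\rho_{2n}^{\,n}=\Sigma_1\tau_2$. So we can take $P_1=b_0\cdots b_{n-1}$.

Since $\rho_n(X_n)=X_1$, the relation of $b_j$ is $\theta^j(X_1)=\theta^j(X_{n+1})$. By (\ref{eqRho}) it reads
$$(X_1\cdots X_j)X_{j+1}(X_1\cdots X_j)^{-1}=(X_{n+1}\cdots X_{n+j})X_{n+j+1}(X_{n+1}\cdots X_{n+j})^{-1}.$$
By induction on $j$, these $n$ relations are equivalent to the stated ones.

Since $\tau_2\Sigma_1=\Sigma_1\tau_1$, we get $\Delta_{2n}^2=(\Sigma_1\tau_2)^2=\Sigma_1^2\tau_1\tau_2$. The braid $\Sigma_2\Sigma_1^2\Sigma_2$ conjugates the generators of the third block by $a_1a_2$, and the other generators by $(a_1a_2)a_3(a_1a_2)^{-1}$. Hence $\Delta_{2n}^2\Sigma_2\Sigma_1^2\Sigma_2\tau_3$ conjugates all the generators by $a_1a_2a_3$, and so it equals $\Delta_{3n}^2$.
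\end{proof}

\begin{construction}\label{consOrd}
Let $\gamma\in B_{2n}\subset B_{3n}$. Since $\Delta_{2n}^2$ is central in $B_{2n}$, Lemma \ref{lemBraids} gives
$$\Delta_{3n}^2=\gamma\big(P_1\tau_1\cdot P_1\tau_1\cdot\tau_1\tau_2\big)\gamma^{-1}\cdot\big(P_2\tau_2\cdot P_1\tau_1\cdot P_1\tau_1\cdot P_2\tau_2\cdot\tau_3\big).$$
We expand each $P_i$ into its $n$ half-twists, and conjugate every factor in the first bracket by $\gamma$. By Theorem \ref{thmVK}, this factorization defines a Hurwitz curve $H(\gamma)$ of degree $3n$ whose singular points are nine ordinary $n$--fold points.
\end{construction}

\begin{notation}
Denote $\Gamma_n=\langle x_1,\dots,x_n\mid x_1\cdots x_n\text{ is central}\rangle$. This is the direct product of the free group on $x_1,\dots,x_{n-1}$ and the infinite cyclic group generated by $x_1\cdots x_n$. Let $\varphi:\FF_{2n}\to\Gamma_n$ send both $X_j$ and $X_{n+j}$ to $x_j$.
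\end{notation}

\begin{prs}\label{prsTwist}
The group $\pa(H(\gamma))$ is the quotient of $\Gamma_n$ by the normal closure of $\varphi\gamma(\ker\varphi)$.
\end{prs}

\begin{proof}
By Lemma \ref{lemBraids}, the factors in the second bracket identify the three blocks of generators and make $a_1$ central. They therefore define $\Gamma_n$. In the same way, the relations of the factors in the first bracket, before the conjugation, normally generate $\ker\varphi$ in $\FF_{2n}$. After the conjugation they normally generate $\gamma(\ker\varphi)$.
\end{proof}

\begin{thm}\label{thmOrd}
Let $L$ be the closure of any braid $\beta\in B_r$. There is a Hurwitz curve $H$ of degree $3r+3$, with only ordinary singular points, such that $\pa(H)\simeq\pi_1(S^3-L)\times\Z$.
\end{thm}

\begin{proof}
Take $n=r+1$ and $\gamma=\beta$, acting on the first $r$ strings. The kernel of $\varphi$ is normally generated by the elements $X_jX_{n+j}^{-1}$ and $[a_1,X_j]$, $1\leq j\leq n$. The braid $\beta$ fixes $a_1$ and $X_n$. So, by Proposition \ref{prsTwist}, the only relations added to $\Gamma_n$ are $\beta(x_j)=x_j$ for $1\leq j\leq r$. The result follows from (\ref{eqArtin}).
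\end{proof}

\subsection{Baumslag--Solitar groups in degree $9$}\label{subBS}

We now take $n=3$, and let $\gamma$ be a half-twist which involves both of the first two blocks.

\begin{thm}\label{thmBS}
Let $w$ be any word in $x_1,x_2$. There is a Hurwitz curve $H$ of degree $9$, whose singular points are nine ordinary triple points, such that
$$\pa(H)\simeq\langle x_1,x_2\mid wx_1w^{-1}=x_2\rangle\times\Z.$$
\end{thm}

\begin{proof}
To a braid $g\in B_6$ associate the sequence $(\varphi g(X_1),\dots,\varphi g(X_6))$ of elements of $\Gamma_3$. For $g=1$ it is $(x_1,x_2,x_3,x_1,x_2,x_3)$. Multiplying $g$ on the right by $\sigma_i^{\pm1}$ performs a Hurwitz move on two adjacent entries:
$$(u,v)\longmapsto(uvu^{-1},u)\qquad\text{or}\qquad(u,v)\longmapsto(v,v^{-1}uv).$$
Consider three consecutive entries whose product is central. Hurwitz moves can permute them cyclically. They can also carry the triple past another entry $v$ in two ways: either with no change, or conjugating the triple by $v^{\pm1}$ and leaving $v$ unchanged. Hence the first triple can be conjugated by any element of the group generated by the second triple, which is all of $\Gamma_3$. So there is a braid $g$ whose sequence is
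$$(u_1,\dots,u_6)=(wx_2w^{-1},\ wx_3w^{-1},\ wx_1w^{-1},\ x_2,\ x_3,\ x_1).$$

Denote $Y_j=g(X_j)$, and let $\gamma=g\sigma_3g^{-1}$. Then $\gamma(Y_3)=Y_3Y_4Y_3^{-1}$, $\gamma(Y_4)=Y_3$, and $\gamma$ fixes the other $Y_j$. By Proposition \ref{prsTwist}, it is enough to show that $\varphi\gamma(\ker\varphi)$ and $u_3u_4^{-1}$ have the same normal closure. One inclusion is clear, since $\varphi\gamma$ and $\varphi$ agree modulo the relation $u_3=u_4$.

For the other inclusion, let $J$ be the subgroup generated by $u_1,u_2,u_5,u_6$. It contains $x_1$ and $x_3$, so together with the center it generates $\Gamma_3$. Thus $[J,J]=[\Gamma_3,\Gamma_3]$. As $J$ also maps onto $H_1(\Gamma_3)$, we get $J=\Gamma_3$. So there is a word $Y$ in $Y_1,Y_2,Y_5,Y_6$ with $\varphi(Y)=u_4$. Then $Y_4Y^{-1}\in\ker\varphi$ and $\varphi\gamma(Y_4Y^{-1})=u_3u_4^{-1}$.
\end{proof}

\begin{corollary}
For every $k\geq1$, the group $\BS(k,k+1)\times\Z$ is the fundamental group of the complement of an affine Hurwitz curve of degree $9$.
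\end{corollary}

\begin{proof}
Take $w=(x_1^{-1}x_2)^k$, and substitute $x_1=t$, $x_2=ta$. The relation becomes $a^kta^{-k}=ta$, which is equivalent to $t^{-1}a^kt=a^{k+1}$.
\end{proof}

\begin{remark}
The group $\BS(k,k+1)$ has first Betti number $1$, so Theorem \ref{thmLower} does not apply to it. Together with the lower bound of \cite{Su}, we obtain $4\leq m(\BS(k,k+1))\leq9$. The exact value remains open.
\end{remark}

\end{document}
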